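\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sq}{\mathcal{S}_q^{SL_3}}
\newcommand{\Sc}{\mathcal{S}_1^{SL_3}}
\newcommand{\Oq}{\mathcal{O}_q(SL_3)}
\newcommand{\Mq}{\mathcal{O}_q(M_3)}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fP}{\mathfrak{P}}

\title[Cocommutative elements and the quantum Frobenius]{Cocommutative elements and the quantum Frobenius for $SL_3$ skein modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Classification:} Primary 57K31. Secondary 17B37.}

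\begin{document}

\begin{abstract}
We give a short proof of a theorem of Higgins: at a root of unity of order coprime to $6$, threading power sum polynomials along links is a homomorphism of $SL_3$ skein modules, and for punctured surfaces it is the central embedding induced by the Frobenius map of $\mathcal{O}_q(SL_3)$. We obtain the miraculous cancellations from a leading term argument for cocommutative elements, and deduce that threading commutes with splitting. The only result about roots of unity that we assume is the quantum binomial theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The skein module of an oriented 3-manifold, which goes back to Przytycki and Turaev \cite{Prz91,Tur88}, is spanned by the framed links in the manifold subject to local relations. For $SL_3$ the relations are those of Kuperberg's trivalent webs \cite{Kup96}, and the module is a deformation of the ring of functions on the $SL_3$ character variety \cite{Sik05}. For a thickened surface, stacking makes it an algebra.

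At a root of unity the classical skein module maps to the quantum one. Bonahon and Wong \cite{BW16} discovered this for $SL_2$, where the map threads a Chebyshev polynomial along each component of a link. Skein theoretic proofs were given by L\^e \cite{Le15} and by Higgins and Tambe \cite{HT25}. L\^e's stated skein algebras \cite{Le18}, which allow a surface to be cut into triangles, connect the map with the Frobenius map of the quantum group \cite{KQ19,BL22}.

For $SL_3$ the theory was built in three steps. Higgins \cite{Hig23} developed stated skein algebras and used the Frobenius map of Parshall and Wang \cite{PW91} to embed the classical skein algebra of a punctured surface in the center of the quantum one. Bonahon and Higgins \cite{BH23} showed that a link threaded by a power sum polynomial is transparent, meaning that other strands can pass through it. Higgins \cite{Hig24} then identified the two constructions and extended the map to all oriented 3-manifolds. The purpose of this paper is to reach the final result by one short argument, which uses neither the embedding nor the transparency theorem as an input.

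\subsection{Main results}

Let $P^{(N)}\in\mathbb Z[e_1,e_2]$ be the polynomial that expresses $\lambda_1^N+\lambda_2^N+\lambda_3^N$ in the first two elementary symmetric functions when $\lambda_1\lambda_2\lambda_3=1$. The ground ring $\cR$ is any commutative ring with an invertible element $q^{1/6}$. A root of unity of order $N$ in $\cR$ means a root of the $N$-th cyclotomic polynomial (see Remark \ref{order}). Both of the following theorems are due to Higgins \cite{Hig24}; our contribution is the proof.

\begin{theorem}[Theorem \ref{cancellations}]\label{intro cancellations}
Let $q^{1/3}$ be a root of unity of order $N$ coprime to $6$. Write $\sigma_k\in\Oq$ for the sum of the principal quantum minors of size $k$ of the matrix of generators $(X_{ij})$. Then
\[
P^{(N)}(\sigma_1,\sigma_2)=\sum_i X_{ii}^N,\qquad
P^{(N)}(\sigma_2,\sigma_1)=\sum_{i<j}\big(X_{ii}^NX_{jj}^N-X_{ij}^NX_{ji}^N\big).
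\]
\end{theorem}

\begin{theorem}\label{main}
Let $q^{1/3}\in\cR$ be a root of unity of order $N$ coprime to $6$.
\begin{enumerate}
\item For every oriented 3-manifold $M$ there is a homomorphism $F_M\colon\Sc(M)\to\Sq(M)$ that takes each framed oriented link $L$ to the skein $L^{[P^{(N)}]}$ obtained by threading $P^{(N)}$ along all of its components.
\item For every oriented surface $\Sigma$, this map is an algebra homomorphism from $\Sc(\Sigma)$ to the center of $\Sq(\Sigma)$.
\item If each component of $\Sigma$ has a puncture, then it is the Frobenius map of \cite{Hig23}, and it is injective.
\end{enumerate}
\end{theorem}

The proof rests on two observations. The first is that a cocommutative element of the bialgebra of quantum matrices is determined by its restriction to the diagonal (Lemma \ref{diagonal}). This yields Theorem \ref{intro cancellations} at once, and Theorem \ref{intro cancellations} says that threading commutes with splitting. The second is that a strand crossing $N$ parallel strands can change its state in one direction only, which forces such a crossing to be trivial (Lemma \ref{counit}). Together they show that the splitting of a threaded link is the Frobenius image of the splitting of the classical link. Since splitting is injective, threading respects every classical relation, and no relation has to be checked individually.

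The proof in \cite{Hig24} runs in the other direction. It starts from the existence of the Frobenius map for surfaces, which is derived in \cite{Hig23} from a description of the image of the splitting map. It then uses the structure of the skein algebra of the annulus \cite{OY97}, Wang's moves for parallel copies of arcs \cite{Wang23}, the transparency theorem of \cite{BH23}, and a separate argument for closed surfaces. Kim, L\^e and Wang \cite{KLW25} treat $SL_n$ and more general orders; see also \cite{KW24}. They too construct the map first, and they compute it on knots by means of Lusztig's Frobenius map, representation rings and the skein algebra of the annulus. We need none of these ingredients. From skein theory we quote the splitting theorem and the descriptions of the bigon and the triangle. These hold for every $q$, and they are already required to define the map named in part (3).

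Several ideas are borrowed. Building the Frobenius map on triangles comes from \cite{KQ19,Hig23}. The use of the diagonal restriction to identify $P^{(N)}$, the tubes around the components of a link, and the passage from surfaces to 3-manifolds follow \cite{Hig24}. State sums in which all crossings are pushed into bigons come from \cite{BW11,CL22}. For $q$ not a root of unity, the cocommutative elements were determined by Domokos and Lenagan \cite{DL03}. Our proof of Lemma \ref{diagonal} is a leading term version of the familiar argument with highest weights and the Gauss decomposition.

\section{The quantum group $\mathcal{O}_q(SL_3)$}

We write $v=q^{1/3}$. The specialization $q=1$ always means $q^{1/6}=1$.

\begin{definition}
The algebra $\Mq$ of quantum matrices has generators $X_{ij}$, $1\le i,j\le3$, and the following relations for $i<l$ and $j<m$, where $r$ is arbitrary:
\begin{gather*}
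X_{rj}X_{rm}=qX_{rm}X_{rj},\qquad X_{ir}X_{lr}=qX_{lr}X_{ir},\qquad X_{im}X_{lj}=X_{lj}X_{im},\\
X_{ij}X_{lm}-X_{lm}X_{ij}=(q-q^{-1})X_{im}X_{lj}.
\end{gather*}
It is a bialgebra with $\Delta(X_{ij})=\sum_kX_{ik}\otimes X_{kj}$ and $\varepsilon(X_{ij})=\delta_{ij}$.
\end{definition}

We recall some standard facts \cite{PW91}. The quantum minor $[J|K]$ with row set $J$ and column set $K$ satisfies $\Delta[J|K]=\sum_{H}[J|H]\otimes[H|K]$. Put $\sigma_k=\sum_{|J|=k}[J|J]$, so that $\sigma_1$ is the trace and $\sigma_3$ is the quantum determinant. The quotient $\Oq=\Mq/(\sigma_3-1)$ is a Hopf algebra. Its antipode $S$ takes $X_{ii}$ to the complementary principal minor, so $S(\sigma_1)=\sigma_2$.

Fix any total order on the generators. For a $3\times3$ matrix $A$ of nonnegative integers, let $X^A$ be the ordered monomial $\prod X_{ij}^{A_{ij}}$. The following is \cite[Theorem 2.1]{Gav07} over $\mathbb Z[q^{\pm1}]$, and it holds over $\cR$ by extension of scalars.

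\begin{theorem}[\cite{Gav07}]\label{PBW}
The monomials $X^A$ form a basis of $\Mq$. Those with $\min_iA_{ii}=0$ form a basis of $\Oq$.
\end{theorem}

\subsection{Cocommutative elements}

An element $f$ is \emph{cocommutative} if $\Delta(f)$ is fixed by the flip of the two tensor factors. Such elements form a subalgebra, which contains $\sigma_1,\sigma_2,\sigma_3$. Restriction to the diagonal is the algebra homomorphism
\[
D\colon\Mq\to\cR[\lambda_1,\lambda_2,\lambda_3],\qquad X_{ij}\mapsto\delta_{ij}\lambda_i .
\]
It takes $\sigma_k$ to the elementary symmetric polynomial $E_k$.

\begin{lemma}\label{diagonal}
For every $q$, the map $D$ is injective on the cocommutative elements of $\Mq$. In particular, these elements commute with one another.
\end{lemma}

\begin{proof}
Write $\cM=\Mq$, and order the generators so that $\max(i,j)$ is weakly increasing. Giving $X_{ij}$ the degree $(i,j)\in\mathbb Z^2$ defines a grading $\cM=\bigoplus\cM_{a,b}$ with $\Delta(\cM_{a,b})\subset\bigoplus_m\cM_{a,m}\otimes\cM_{m,b}$. We call $m$ the \emph{middle degree}.

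Suppose that $f\ne0$ is cocommutative and that $D(f)=0$. Let $f_{a,m,b}$ be the component of $\Delta(f)$ in $\cM_{a,m}\otimes\cM_{m,b}$. Cocommutativity says that $f_{a,m,b}=0$ for $a\neq b$, and that the flip takes $f_{a,m,a}$ to $f_{m,a,m}$. Since $\Delta$ is injective, the first statement gives $f=\sum_a f_a$ with $f_a\in\cM_{a,a}$. Take the largest $a$ with $f_a\neq0$. The second statement gives
\begin{equation}\label{bound}
\Delta(f_a)\text{ has no component of middle degree greater than }a.
\end{equation}

Expand $f_a=\sum c_AX^A$ and put $m(A)=\sum_{i,j}A_{ij}\max(i,j)$. No diagonal matrix $A$ occurs, because $D(f)=0$. Every $A$ that occurs therefore satisfies
\[
m(A)=a+\tfrac12\sum_{i,j}A_{ij}|i-j|>a.
\]

Let $\cM^+$ and $\cM^-$ be the quotients of $\cM$ by the generators below and above the diagonal, respectively. In the last defining relation, if $X_{ij}$ or $X_{lm}$ lies below the diagonal then so does $X_{lj}$, and if one of them lies above it then so does $X_{im}$. Thus reordering a word that contains a killed generator produces only words that contain one. It follows that the ordered monomials in the surviving generators are bases of $\cM^\pm$.

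The image of $\Delta(X_{ij})$ in $\cM^+\otimes\cM^-$ is $\sum_{k\ge\max(i,j)}X_{ik}\otimes X_{kj}$. So the image of $\Delta(X^A)$ has all middle degrees at least $m(A)$, and its component of middle degree $m(A)$ is the ordered product
\[
\prod_{i,j}(X_{ik}\otimes X_{kj})^{A_{ij}},\qquad k=\max(i,j).
\]
For each $k$, the left factors lie in one column and the right factors lie in one row. The product is therefore a power of $q$ times a basis element $X^{A^+}\otimes X^{A^-}$. Here $A^+$ agrees with $A$ above the diagonal, $A^-$ agrees with $A$ below it, and $A^+_{kk}=\sum_{j\le k}A_{kj}$. Hence the pair $(A^+,A^-)$ determines $A$. If $m$ is the least value of $m(A)$ with $c_A\ne0$, we conclude that $\Delta(f_a)$ has a nonzero component of middle degree $m>a$. This contradicts \eqref{bound}.

The last assertion follows by applying $D$ to a commutator.
\end{proof}

\subsection{The Frobenius map and miraculous cancellations}

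From now on, $v$ is a root of unity of order $N$ coprime to $6$. We assume $N>1$, since for $N=1$ all the maps in question are identities. Then $v^N=1$, and $q^2=v^6$ is again a root of the $N$-th cyclotomic polynomial. Consequently $\sum_{k=0}^{N-1}q^{2k}=0$, and the quantum binomial theorem gives
\begin{equation}\label{binomial}
(x+y)^N=x^N+y^N\qquad\text{whenever }xy=q^2yx.
\end{equation}

\begin{remark}\label{order}
In an integral domain, every element of multiplicative order $N$ is a root of the $N$-th cyclotomic polynomial. Over a general ring this is the reading that the theorems require. For example, if $\cR=\mathbb C\times\mathbb C$ and $v=(e^{2\pi i/N},1)$, then \eqref{binomial} fails and the Frobenius map of the quantum group does not exist.
\end{remark}

The first sentence of the next theorem is due to Parshall and Wang \cite{PW91}. It comes out of the same argument as the second.

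\begin{theorem}\label{cancellations}
The assignment $X_{ij}\mapsto X_{ij}^N$ defines a Hopf algebra embedding $F\colon\mathcal O_1(SL_3)\to\Oq$. It satisfies
\[
F(\sigma_1)=P^{(N)}(\sigma_1,\sigma_2),\qquad F(\sigma_2)=P^{(N)}(\sigma_2,\sigma_1).
\]
\end{theorem}

\begin{proof}
We work first in $\Mq$. For $i<l$ and $j<m$ the relations give
\[
X_{ij}^NX_{lm}-X_{lm}X_{ij}^N=(q-q^{-1})\Big(\sum_{k=0}^{N-1}q^{2k}\Big)X_{im}X_{lj}X_{ij}^{N-1}=0.
\]
All other pairs of generators commute up to a power of $q$, so the elements $X_{ij}^N$ commute with one another. The three summands of $\Delta(X_{ij})$ $q^2$-commute, so \eqref{binomial} gives
\begin{equation}\label{coproduct}
\Delta(X_{ij}^N)=\sum_kX_{ik}^N\otimes X_{kj}^N.
\end{equation}
We thus have a bialgebra homomorphism $F\colon\mathcal O_1(M_3)\to\Mq$.

Define integer polynomials $Q_k$ by $Q_k(E_1,E_2,E_3)=E_k(\lambda_1^N,\lambda_2^N,\lambda_3^N)$. The elements $F(\sigma_k)$ and $Q_k(\sigma_1,\sigma_2,\sigma_3)$ are cocommutative and have the same image under $D$. By Lemma \ref{diagonal} they are equal. For $k=3$ this reads $F(\sigma_3)=\sigma_3^N$, so $F$ descends to $SL_3$. There it respects antipodes, as does any bialgebra homomorphism between Hopf algebras. For $k=1,2$ we get the stated formulas, since $Q_1(e_1,e_2,1)=P^{(N)}(e_1,e_2)$ by definition, and inverting the $\lambda_i$ gives $Q_2(e_1,e_2,1)=P^{(N)}(e_2,e_1)$.

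Finally, $F(X^A)=X^{NA}$. So $F$ takes the basis of Theorem \ref{PBW} to distinct basis elements, and it is injective.
\end{proof}

\section{$SL_3$ skein modules and algebras}

This section collects background. Everything in it holds for arbitrary $q$.

\subsection{$SL_3$ webs}

A web in an oriented 3-manifold $M$ is an embedded oriented ribbon graph whose vertices are trivalent sources and sinks; closed loops and the empty web are allowed. Let $\mathsf I$ be the local web consisting of a sink and a source joined by one edge. The skein module $\Sq(M)$ is the free $\cR$-module on isotopy classes of webs, modulo Kuperberg's relations \cite{Kup96}:
\begin{itemize}
\item a crossing of sign $\pm$ is $v^{\pm2}$ times its oriented smoothing plus $v^{\mp1}\mathsf I$;
\item a two-sided face is $-(q+q^{-1})$ times a strand;
\item a square face is the sum of the two webs obtained by erasing a pair of opposite sides;
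\item a trivial loop is $q^2+1+q^{-2}$.
\end{itemize}
The first relation lets us remove the two vertices at the ends of any edge. Hence \emph{framed oriented links span $\Sq(M)$}. An orientation preserving embedding of 3-manifolds induces a linear map of skein modules. For an oriented surface $\Sigma$ and $I=(-1,1)$, stacking makes $\Sq(\Sigma)=\Sq(\Sigma\times I)$ an algebra. The skein algebra of the open disk is $\cR$.

\subsection{The stated skein algebra and the splitting homomorphism}

A punctured bordered surface $\Sigma$ is a compact oriented surface with finitely many points removed, including at least one from each boundary circle. Webs in $\Sigma\times I$ may now end on $\partial\Sigma\times I$, with vertical framing and at distinct heights over each boundary arc. Each endpoint carries a \emph{state} in $\{1,2,3\}$. A \emph{stated tangle} is such a web with no trivalent vertices. The stated skein algebra $\Sq(\Sigma)$ of \cite{Hig23} is defined by Kuperberg's relations together with local relations at the boundary. We take the normalization of \cite{LS22,Hig24}, and use the boundary relations only through the results quoted below.

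Let $\cE$ be a finite family of disjoint ideal arcs. Suppose that a stated web $W$ meets $\cE\times I$ transversely, with vertical framing and at distinct heights. An assignment $s$ of states to the intersection points gives a stated web $(W,s)$ on the surface $\Sigma_\cE$ obtained by cutting along $\cE$.

\begin{theorem}[{\cite[Theorems 4.2 and 8.1]{Hig23}}]\label{splitting}
The formula $\Delta_\cE(W)=\sum_s(W,s)$ defines an injective algebra homomorphism $\Sq(\Sigma)\to\Sq(\Sigma_\cE)$.
\end{theorem}

\subsection{Stated skein algebras of small surfaces}

Let $\fB$ be the bigon, drawn with its boundary arcs on the left and on the right, and let $\fT$ be the triangle. Write $X_{ij}$ for the straight arc in $\fB$ directed from left to right, with state $i$ on the left and $j$ on the right. Write $\bar X_{ij}$ for the same stated arc with its direction reversed.

\begin{theorem}[{\cite[Theorem 1.3]{Hig23}, \cite{LS22}}]\label{small}
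\leavevmode
\begin{enumerate}
\item The arcs $X_{ij}$ identify $\Sq(\fB)$ with $\Oq$. The coproduct is given by splitting, and $\bar X_{ij}=(-q)^{j-i}S(X_{4-j,4-i})$.
\item If an ideal arc $c$ cuts off a bigon along a boundary arc of $\Sigma$, then $(\mathrm{id}\otimes\varepsilon)\Delta_c=\mathrm{id}$, where $\varepsilon$ is applied to that bigon.
\item Embedding $\fB$ as a band across a first and a second corner of $\fT$ gives maps $\iota_1,\iota_2\colon\Oq\to\Sq(\fT)$ for which
\[
\mu\colon\Oq\otimes\Oq\to\Sq(\fT),\qquad x\otimes y\mapsto\iota_1(x)\iota_2(y),
\]
is a linear isomorphism.
\end{enumerate}
\end{theorem}

We draw tangles in $\fB$ with vertical framing and with the heights of endpoints increasing up the page. Any such diagram can be cut into \emph{slices}, each of which is a product of straight arcs and at most one further piece. This piece is either a \emph{turnback}, that is, a simple arc with both ends on one side, or a crossing of two strands directed from left to right. The counit is multiplicative and satisfies $\varepsilon=(\varepsilon\otimes\varepsilon)\Delta$. So it is a state sum over the slices, and its local weights are those of the Reshetikhin--Turaev invariant.

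\begin{proposition}[\cite{Hig23,LS22}]\label{weights}
The counit takes the following values.
\begin{enumerate}
\item On straight arcs, $\varepsilon(X_{ij})=\varepsilon(\bar X_{ij})=\delta_{ij}$.
\item On a stated turnback it is $0$ or $\pm v^k$, by a formula that does not depend on $q$.
\item Consider a crossing of sign $\pm$ whose strands enter from the upper left with state $i$ and from the lower left with state $k$. If each strand keeps its state, the value is $v^{\pm(3\delta_{ik}-1)}$. If the strands exchange their states, the value is $\pm v^{\mp1}(q-q^{-1})$ for one of the orders $i<k$ and $i>k$, determined by the sign, and is $0$ for the other. All remaining values are $0$.
\end{enumerate}
\end{proposition}

Let $l_+$ and $l_-$ be the core of the annulus $\mathcal A$ with its two orientations. They commute in $\Sq(\mathcal A)$. Cutting $\mathcal A$ along an ideal arc $a$ gives a bigon, which we draw so that $l_+$ runs from left to right. By Theorem \ref{small}(1),
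\begin{equation}\label{annulus}
\Delta_a(l_+)=\sum_iX_{ii}=\sigma_1,\qquad \Delta_a(l_-)=\sum_i\bar X_{ii}=S(\sigma_1)=\sigma_2.
\end{equation}

\section{The Frobenius map for $SL_3$ skein modules}

We return to the root of unity $v$ of order $N>1$ coprime to $6$.

\subsection{Threading and splitting}

Each component of a stated tangle has a tubular neighborhood, or \emph{tube}, of the form $\mathcal A\times I$ or $\fB\times I$. We choose the identification so that it preserves orientation, the component is $l_+$ or $X_{ij}$, and its framing is the $I$ direction.

\begin{definition}
The \emph{threading} $\widehat T$ of a stated tangle $T$ is obtained by placing $P^{(N)}(l_+,l_-)$ in the tube of each knot, placing $X_{ij}^N$ in the tube of each arc with initial state $i$ and final state $j$, and expanding multilinearly.
\end{definition}

Thus an arc is replaced by $N$ parallel copies with the same states, and for a link $\widehat L=L^{[P^{(N)}]}$. We take the tubes so thin that their ends occupy disjoint intervals of heights over each boundary arc and each cutting arc. A defining relation inside a tube is then a defining relation outside it. So any identity in $\Sq(\fB)$ can be applied inside a tube, or a cut piece of one, while everything else stays fixed.

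\begin{lemma}\label{cut}
Let $T\sqcup T'$ be a stated tangle in position for splitting along $\cE$, where $T'$ may be empty. Then
\[
\Delta_\cE(\widehat T\cup T')=\sum_s\widehat{(T,s)}\cup(T',s),
\]
where $s$ runs over the states of the points of $(T\cup T')\cap(\cE\times I)$.
\end{lemma}

\begin{proof}
States in different tubes are summed independently, so we may treat one component of $T$ at a time. There is nothing to prove for a component that is not cut. If an arc is cut into $k$ pieces, the state sum in its tube is the iterated coproduct of $X_{ij}^N$. By \eqref{coproduct}, this is
\[
\sum_{i_1,\dots,i_{k-1}}X_{ii_1}^N\otimes X_{i_1i_2}^N\otimes\dots\otimes X_{i_{k-1}j}^N,
\]
as claimed. For a knot, \eqref{annulus} and Theorem \ref{cancellations} show that the first cut produces $P^{(N)}(\sigma_1,\sigma_2)=\sum_iX_{ii}^N$. The remaining cuts are cuts of arcs.
\end{proof}

\subsection{The counit of a threaded tangle}

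Let $\varepsilon_1$ denote the counit of $\Sc(\fB)$.

\begin{lemma}\label{counit}
\leavevmode
\begin{enumerate}
\item Let $\alpha\cup\beta$ be a single crossing in $\fB$, of either sign, with both strands directed from left to right. Let $\alpha$ have states $i,j$ and let $\beta$ have states $k,l$. Then $\varepsilon(\widehat\alpha\cup\beta)=\delta_{ij}\delta_{kl}$.
\item For every stated tangle $T$ in $\fB$, we have $\varepsilon(\widehat T)=\varepsilon_1(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Draw the $N$ copies of $\alpha$ side by side, so that $\beta$ crosses them in turn, and consider a nonzero term of the state sum. Each crossing preserves the multiset of states, so $\{i,\dots,i,k\}=\{j,\dots,j,l\}$. Since $N>1$, this forces $i=j$ and $k=l$. The $N$ crossings are all of the same kind, so by Proposition \ref{weights}(3) the state of $\beta$ is monotone along $\beta$. As $k=l$, it is constant, and no exchange occurs. The one remaining term has weight $v^{\pm N(3\delta_{ik}-1)}=1$.

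(2) Cut $T$ into slices. By Lemma \ref{cut}, the two sides are sums over the same states. Since the counit is multiplicative, it suffices to treat a straight arc, a crossing and a turnback. A straight arc gives $\delta_{ij}$ on both sides.

Let $T=\alpha\cup\beta$ be a crossing. Cut $\widehat T$ into $N$ bigons, in each of which $\widehat\alpha$ crosses one copy of $\beta$. Lemma \ref{cut}, with $T'$ the union of the copies of $\beta$, and part (1) give $\varepsilon(\widehat T)=\delta_{ij}\delta_{kl}$. This is $\varepsilon_1(T)$.

Let $T$ be a turnback. Tilt the stack of $N$ copies so that they are nested in the diagram. The heights then increase up the page along one group of $N$ endpoints and decrease along the other. Choose the direction of the tilt so that the strands at the latter group run from left to right. Restoring the order of that group introduces a half twist next to the boundary. Its boundary states are all equal, so no exchange can occur, and it contributes $v^{\pm2\binom N2}=1$. The nested turnbacks, evaluated from the innermost outwards, contribute $\varepsilon(T)^N$. Since $N$ is odd and $v^N=1$, Proposition \ref{weights}(2) gives $\varepsilon(T)^N=\varepsilon_1(T)$.
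\end{proof}

\subsection{The Frobenius image of a tangle in the bigon or the triangle}

Following \cite{Hig23}, put $F_\fB=F$ and $F_\fT=\mu\circ(F\otimes F)\circ\mu^{-1}$. We use these only as linear maps $\Sc(\fP)\to\Sq(\fP)$, where $\fP$ is $\fB$ or $\fT$. We say that $\widehat T$ is \emph{transparent} if, for every stated tangle $T'$ disjoint from $T$, the skein $\widehat T\cup T'$ does not change when a strand of $T$ passes through a strand of $T'$.

\begin{proposition}\label{local}
For every stated tangle $T$ in $\fP$, we have $F_\fP(T)=\widehat T$, and $\widehat T$ is transparent.
\end{proposition}

\begin{proof}
Since $F$ commutes with antipodes, $N$ is odd and $q^N=1$, Theorem \ref{small}(1) gives
\[
F(\bar X_{ij})=(-1)^{j-i}S(X_{4-j,4-i})^N=\bar X_{ij}^N.
\]
Hence $F(x)=\widehat x$ whenever $x$ is a product of straight stated arcs in $\fB$, with any directions.

Suppose that $\fP=\fT$. Choose a collar bigon along each side, and join the collars by bands across the two corners used to define $\mu$.
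\begin{center}
\begin{tikzpicture}[scale=.75]
\coordinate (A) at (0,0);
\coordinate (B) at (4,0);
\coordinate (C) at (2,3.2);
\fill[gray!25] (A) to[bend right=28] (B) -- cycle;
\fill[gray!25] (B) to[bend right=28] (C) -- cycle;
\fill[gray!25] (C) to[bend right=28] (A) -- cycle;
\draw[line width=1.2pt] (A) to[bend right=28] (B) to[bend right=28] (C) to[bend right=28] (A);
\draw[dashed] (A)--(B)--(C)--cycle;
\foreach \r in {1.1,1.35,1.6} {
  \draw (\r,0) arc (0:58:\r);
  \draw (4-\r,0) arc (180:122:\r);
}
\node at (.68,.33) {\small $x$};
\node at (3.32,.33) {\small $y$};
\node at (2,-.28) {\tiny $T_1$};
\node at (3.23,1.75) {\tiny $T_2$};
\node at (.77,1.75) {\tiny $T_3$};
\foreach \p in {A,B,C} {\filldraw[fill=white] (\p) circle (.07);}
\end{tikzpicture}
\end{center}
The rest of $\fT$ consists of neighborhoods of the punctures, so we can push $T$ into the collars and bands. Next push all crossings and turns out of the bands. The arcs left in the bands have disjoint projections. We put them at distinct constant heights, with those in the first band above those in the second.

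Split off the collars, which contain tangles $T_1,T_2,T_3$, and apply Theorem \ref{small}(2). For $\widehat T$ we also use Lemma \ref{cut}. We obtain
\begin{align*}
T&=\sum_s\Big(\prod_{r=1}^3\varepsilon_1(T_r,s)\Big)\,\mu(x_s\otimes y_s)&&\text{in }\Sc(\fT),\\
\widehat T&=\sum_s\Big(\prod_{r=1}^3\varepsilon\big(\widehat{(T_r,s)}\big)\Big)\,\mu(\widehat{x_s}\otimes\widehat{y_s})&&\text{in }\Sq(\fT),
\end{align*}
where $x_s$ and $y_s$ are the products of stated arcs in the two bands. The coefficients agree by Lemma \ref{counit}(2), so $F_\fT(T)=\widehat T$. For $\fP=\fB$ the argument is the same, with two collars and one band.

For transparency, move the crossing that is to be changed into a collar, with both strands directed from left to right. Split off the collar, cut it into slices and apply the counit to each slice. By Lemma \ref{cut}, the state sums for the two signs of the crossing differ only in the weight of that crossing. By Lemma \ref{counit}(1), this weight does not depend on the sign.
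\end{proof}

\subsection{The Frobenius map for punctured surfaces}

Let $\Sigma$ be a surface without boundary in which every component has a puncture and no component is a disk. Choose a family $\cE$ of ideal arcs that cuts each annulus component into a bigon and triangulates each other component. Let $F_\cE=\bigotimes F_\fP$ be the tensor product over the resulting pieces. The Frobenius map of \cite[Section 12]{Hig23} is defined as the unique map $F_\Sigma$ satisfying
\begin{equation}\label{square}
\Delta_\cE\circ F_\Sigma=F_\cE\circ\Delta_\cE;
\end{equation}
see also \cite[Section 4]{Hig24}. We do not assume that such a map exists.

\begin{theorem}\label{punctured}
There is a linear map $F_\Sigma\colon\Sc(\Sigma)\to\Sq(\Sigma)$ with $F_\Sigma(L)=\widehat L$ for every link $L$. It satisfies \eqref{square} and is injective. Moreover, each $\widehat L$ is transparent.
\end{theorem}

\begin{proof}
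For every link $L$, Lemma \ref{cut} and Proposition \ref{local} give
\[
\Delta_\cE(\widehat L)=\sum_s\widehat{(L,s)}=\sum_sF_\cE(L,s)=F_\cE\big(\Delta_\cE(L)\big).
\]
Suppose that $\sum a_iL_i=0$ in $\Sc(\Sigma)$. Then $\Delta_\cE(\sum a_i\widehat{L_i})=0$, so $\sum a_i\widehat{L_i}=0$ by Theorem \ref{splitting}. Since links span, $F_\Sigma$ is well defined and satisfies \eqref{square}.

Under the isomorphisms of Theorem \ref{small}, the map $F_\cE$ is a tensor power of $F$, so it takes a basis to distinct basis elements. Thus the right side of \eqref{square} is injective, and hence so is $F_\Sigma$.

A crossing change can be performed away from $\cE\times I$. By Lemma \ref{cut} and Proposition \ref{local}, it does not affect $\Delta_\cE(\widehat L\cup L')$ for any second link $L'$. So it does not affect $\widehat L\cup L'$.
\end{proof}

\subsection{The Frobenius homomorphism for 3-manifolds and for all surfaces}

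\begin{proof}[Proof of Theorem \ref{main}]
(1) Call an open set $U\subset M$ \emph{good} if it is the thickening of a surface as in Theorem \ref{punctured}. That theorem provides a map $F_U$. Any finite graph, with or without a ball attached, lies in a good set. Indeed, add small loops so that no component is contractible, and take an open regular neighborhood. Each of its components is a handlebody of some genus $g\ge1$, which is a thickened sphere with $g+1$ punctures.

Given a web $W$, choose a good $U$ containing it, and let $F_M(W)$ be the image of $F_U(W)$ in $\Sq(M)$. If $U'$ is another choice, write $W=\sum a_iL_i$ in $\Sc(U\cap U')$ with links $L_i$. Both choices then give $\sum a_i\widehat{L_i}$. An ambient isotopy carries $U$ and the links $L_i$ along with $W$, so $F_M(W)$ depends only on the isotopy class of $W$. The webs in a defining relation agree outside a ball, so they lie in a common good set $U$, where $F_U$ respects the relation. Hence $F_M$ is well defined on $\Sc(M)$, and $F_M(L)=\widehat L$. A crossing change between two links also takes place in a good set, so $\widehat L$ is transparent in $M$.

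(2) Let $M=\Sigma\times I$. Threading commutes with stacking and fixes the empty link, so $F_M$ is an algebra homomorphism. A link $L$ lying above a link $L'$ can be moved below it by isotopies and finitely many crossing changes between $L$ and $L'$. Transparency gives $\widehat L\cdot L'=L'\cdot\widehat L$. Since links span, the image of $F_M$ is central.

(3) A disk component contributes a tensor factor $\cR$, on which both $F_M$ and the map of \cite{Hig23} are the identity. We may therefore discard such components. Then $F_M$ agrees on links with the map of Theorem \ref{punctured}, which is injective and satisfies the defining equation \eqref{square}.
\end{proof}

\end{document}
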